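\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,a4wide,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Sc}{R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Li}{\mathscr{L}}
\newcommand{\lam}{\lambda_{\operatorname{ALE}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\np}{\frac n2+1}
\newcommand{\nm}{\frac n2-1}

\begin{document}
\title[Optimal \L{}ojasiewicz exponents for ALE metrics]{Optimal \L{}ojasiewicz exponents for ALE metrics and stability along the Ricci flow}
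\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a \L{}ojasiewicz inequality for the functional $\lam$ of Deruelle and Ozuch near any Ricci-flat ALE metric of dimension $n\geq4$, in a scale of norms that includes the unweighted $L^2$-norm. For perturbations decaying at the rate $\tau$, the exponent is the best possible whenever $\tau\leq n$, and for every $\tau$ if the metric is integrable. In particular, an $L^2$-inequality with positive exponent holds if and only if $\tau>\frac n2$. From the main estimate we deduce that a Ricci-flat ALE metric is dynamically stable if it is a local maximum of $\lam$, and is the backward limit of an ancient flow otherwise. This needs no integrability, and allows perturbations with any positive rate of decay.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Ricci-flat asymptotically locally Euclidean (ALE) manifolds are the bubbles that appear when noncollapsed Einstein metrics or Ricci flows develop isolated orbifold points. One would therefore like to know which of them attract the Ricci flow. For closed Ricci-flat manifolds, Haslhofer and M\"uller \cite{HM} showed that the stable ones are exactly the local maxima of Perelman's $\lambda$-functional. Their proof rests on a \L{}ojasiewicz inequality in $L^2$. This article settles the corresponding questions for ALE metrics.

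\subsection*{The functional $\lam$ and the known inequalities}
Building on \cite{Has}, Deruelle and Ozuch \cite{DO1} defined an analytic functional $\lam$ near a Ricci-flat ALE metric $(N^n,g_b)$. It is defined on a ball of the H\"older space $C^{2,\alpha}_\tau$ of tensors decaying like $r^{-\tau}$, where $\tau>\frac{n-2}2$. Consider the inequality
\begin{equation}\label{loja}
|\lam(g)|^{2-\theta}\leq C\,\|\nabla\lam(g)\|_{L^2_\beta}^2\qquad\text{for all }g\in B_{C^{2,\alpha}_\tau}(g_b,\eps),
\end{equation}
where $L^2_\beta=L^2(r^{2\beta-n}d\mu)$, so that $L^2=L^2_{n/2}$. It becomes stronger as $\theta$ increases and as $\beta$ decreases.

The main theorem of \cite{DO1} gives \eqref{loja} for $\beta=\np$ and some $\theta>0$, with $\theta=1$ when $g_b$ is integrable. For the $L^2$-norm, which is the one attached to the Ricci flow, it gives \eqref{loja} provided that
\[
g_b\text{ is integrable},\qquad n\geq5,\qquad \tfrac n2<\tau<n-2,\qquad \theta<\tfrac{2\tau-n}{2\tau-n+2}.
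\]

\subsection*{The optimal \L{}ojasiewicz inequality}
We show that the exponent is the smaller of two numbers. One comes from the deformation theory of $g_b$, and the other from infinity.

\begin{mainthm}\label{thmA}
Let $(N^n,g_b)$ be a Ricci-flat ALE manifold, $n\geq4$. There is a rational number $\theta_b\in(0,1]$, equal to $1$ if $g_b$ is integrable and at most $\frac23$ otherwise, with the following property. Let $\alpha\in(0,1)$, $\tau>\frac{n-2}2$ and $0<\beta\leq\np$, and set
\[
\theta_\infty:=\frac{2(\tau+\beta-n)}{2\tau-n+2}\leq 1,\qquad \theta_*:=\min\{\theta_b,\theta_\infty\}.
\]
\begin{enumerate}
\item There are $\eps,C>0$ such that \eqref{loja} holds with $\theta=\theta_*$.
\item Assume that $\tau\leq n$, or that $\theta_\infty\leq\theta_b$ (which is automatic if $g_b$ is integrable). Then \eqref{loja} fails for every $\theta\in(\theta_*,2)$ and all $\eps,C>0$.
\end{enumerate}
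In particular, an $L^2$-\L{}ojasiewicz inequality with positive exponent holds if and only if $\tau>\frac n2$, and then
\[
|\lam(g)|^{2-\theta}\leq C\|\nabla\lam(g)\|_{L^2}^2,\qquad \theta=\min\Big\{\theta_b,\frac{2\tau-n}{2\tau-n+2}\Big\}.
\]
\end{mainthm}

Thus the $L^2$-inequality needs neither integrability nor $n\geq5$, and the endpoint exponent is attained. On the Eguchi--Hanson space, for example, the best $L^2$-exponent is $\frac{\tau-2}{\tau-1}$. The only case in which we do not decide optimality is that of a nonintegrable metric with $\tau>n$ and $\theta_b<\theta_\infty$. The link between $\theta_b=1$ and integrability is an instance of a general principle, see \cite{Fee}.

\subsection*{Stability and instability}
Deruelle and Ozuch \cite{DO2} proved stability and instability theorems conditional on an $L^2$-\L{}ojasiewicz inequality, and asked whether their method extends to dimension $4$. Their stability theorem needs $\tau<n-2$, so by Theorem \ref{thmA} its hypothesis never holds when $n=4$.

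The unconditional stability theorems we know of assume that $g_b$ is integrable and linearly stable. They treat perturbations in $L^2\cap L^\infty$ \cite{DK}, in $L^p\cap L^\infty$ with $p<n$ \cite{KP,SW}, and in $C^{2,\alpha}_\tau$ with $1<\tau<n-2$ \cite{SW}. The estimate behind Theorem \ref{thmA} removes both integrability and the threshold $\tau>1$.

\begin{mainthm}\label{thmB}
Let $(N^n,g_b)$ be a Ricci-flat ALE manifold, $n\geq4$. Let $\alpha\in(0,1)$, $\tau\in(0,n-2)$, and let $\nu\in(0,\frac\tau2)$ satisfy $\theta:=\frac{2\nu}{1+2\nu}\leq\theta_b$.
\begin{enumerate}
\item Suppose that $g_b$ is a local maximum of $\lam$. If $\eps_0:=\|g(0)-g_b\|_{C^{2,\alpha}_\tau}$ is small enough, the Ricci--DeTurck flow $g(t)$ exists for all $t\geq0$. It converges to a Ricci-flat ALE metric $g_\infty$ in $C^{2,\alpha'}_{\tau'}$ for all $\alpha'<\alpha$ and $\tau'<\tau$, and
\[
\|g(t)-g_b\|_{C^{2,\alpha}_\tau}\leq C\eps_0^{\theta},\qquad \|g(t)-g_\infty\|_{C^0}\leq Ct^{-\nu}.
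\]
\item Otherwise there is an ancient Ricci--DeTurck flow $(g(t))_{t\leq0}$ which is not Ricci-flat and satisfies $\|g(t)-g_b\|_{C^{2,\alpha}_\tau}\leq C|t|^{-\nu}$.
\end{enumerate}
\end{mainthm}

Local maximality refers to $C^{2,\alpha}_\sigma$ with $\frac{n-2}2<\sigma<n-2$. It does not depend on $(\sigma,\alpha)$, by Proposition \ref{locmax}. We do not treat $L^p$ data or the convergence of the ungauged flow, both of which are obtained in \cite{KP,SW} in the integrable case.

No nonintegrable Ricci-flat ALE metric is known. However, integrability is open for holonomy $\operatorname{Spin}(7)$ \cite{KP,SW}, and part (1) applies to every ALE metric with a parallel spinor (Corollary \ref{spin}).

\subsection*{Outline of paper}
Section \ref{s1} collects the background. In Section \ref{s2} we perform a Lyapunov--Schmidt reduction, as in \cite{Sim,CM,DO1}. It produces an analytic function $F$ on the kernel of the Lichnerowicz operator, and $\theta_b$ is the exponent of $F$.

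Section \ref{s3} contains the main estimate: $\nabla F$ is controlled by the Ricci--DeTurck tensor in $L^2_\beta$ for \emph{every} $\beta>0$. At such weights the linearized operator has additional kernel, of bounded and of linear growth. The point is that this kernel comes from diffeomorphisms. In the integrable case the result is an almost-orthogonality estimate of the kind introduced by Stolarski and Waldron \cite{SW}.

Theorem \ref{thmA} is proved in Section \ref{s4} and Theorem \ref{thmB} in Section \ref{s5}. There we follow \cite{SW} in estimating the velocity of the flow, \cite{BK} in proving linear decay by blow-up, and \cite{HM} in obtaining ancient flows as limits. Two appendices provide a gauge and a barrier.

\section{The functional $\lam$ and the Ricci--DeTurck operator}\label{s1}

\subsection{Main definitions}
Throughout, $(N^n,g_b)$ is complete, connected and Ricci-flat, and $n\geq4$. Its end is identified with the exterior of a ball in $(\RR^n/\Gamma,g_e)$, where $\Gamma\subset SO(n)$ is finite and acts freely on the sphere. By \cite{BKN} we may assume that $\partial^j(g_b-g_e)=O(r^{1-n-j})$ for all $j$. Fix a smooth function $\rho\geq1$ equal to $r$ near infinity, and a cut-off function $\chi$ supported in the end and equal to $1$ near infinity.

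Norms, derivatives and integrals refer to $g_b$ unless another metric is indicated. For $\beta\in\RR$, we write $C^{m,\alpha}_\beta$ for the scale-invariant H\"older space of tensors that are $O(\rho^{-\beta})$, as in \cite{DO1}. We set
\[
|T|_2:=|T|+\rho|\nabla T|+\rho^2|\nabla^2T|,\qquad
\|T\|_\beta^2:=\|T\|^2_{L^2_\beta}=\int_N|T|^2\rho^{2\beta-n},\qquad
\|T\|_{H^2_\beta}:=\big\||T|_2\big\|_\beta .
\]
These norms increase with $\beta$, and $C^0_{\beta'}\subset L^2_\beta$ if $\beta'>\beta$. Constants $c,C>0$ may depend on $g_b$ and on the fixed exponents, but not on the small parameter $\eps$.

\subsection{Fredholm theory}
Call $\beta$ \emph{exceptional} if it is an integer outside $(0,n-2)$. Let $D$ be the Laplacian $\Delta$ on functions or on vector fields, or the Lichnerowicz operator $L=\Delta+2\Rm$ on symmetric $2$-tensors. We use two standard facts \cite{LM,Bar}.
\begin{enumerate}
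\item[(F1)] If $\beta$ is not exceptional, then $D:C^{m+2,\alpha}_\beta\to C^{m,\alpha}_{\beta+2}$ and $D:H^2_\beta\to L^2_{\beta+2}$ are Fredholm. They have the same kernel $\ker_\beta D$, which is locally constant in $\beta$. The image is the annihilator of $\ker_{n-2-\beta}D$.
\item[(F2)] Let $\beta\notin\mathbb Z$, $u\in C^{2,\alpha}_\beta$ and $Du\in C^{0,\alpha}_{\beta+3}$. Then $u=\chi H+u'$, where $u'\in C^{2,\alpha}_{\beta+1}$, and $H$ is a $\Gamma$-invariant tensor whose components are harmonic and homogeneous with degree in $(-\beta-1,-\beta)$. Both terms are bounded by the norms of $u$ and $Du$.
\end{enumerate}
By the maximum principle, $\Delta$ is injective for $\beta>0$. Hence it is an isomorphism for $0<\beta<n-2$.

\subsection{The functional $\lam$}
Let $\frac{n-2}2<\sigma<n-2$. The following facts hold on a small ball around $g_b$ in $C^{2,\alpha}_\sigma$ \cite[Sections 1--3]{DO1}. There is a unique $f_g\in C^{2,\alpha}_\sigma$ such that $w=e^{-f_g/2}$ solves $-4\Delta_gw+\Sc_gw=0$, that is,
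\begin{equation}\label{eqf}
2\Delta_gf_g-|\nabla^gf_g|_g^2+\Sc_g=0.
\end{equation}
Both $f_g$ and $\lam(g)$ are analytic in $g$, vanish at $g_b$, and do not depend on $(\sigma,\alpha)$. The tensor $E(g):=\Ric(g)+\nabla^{g,2}f_g$ satisfies $\dv_g(e^{-f_g}E(g))=0$, and
\begin{equation}\label{firstvar}
D_g\lam(h)=-\int_N\langle E(g),h\rangle_g\,e^{-f_g}d\mu_g .
\end{equation}
We write $\nabla\lam=-E$. Taking the gradient in $L^2(g_b)$ instead changes pointwise norms by a bounded factor. The functional is invariant under diffeomorphisms that are $C^{3,\alpha}_{\sigma-1}$-close to the identity. If $g-g_b$ has compact support, then
\begin{equation}\label{inf}
\lam(g)=\inf\Big\{\int_N\big(4|\nabla^gw|_g^2+\Sc_gw^2\big)\,d\mu_g\;:\;w-1\in C_c^\infty(N)\Big\}.
\end{equation}
On $C^{2,\alpha}_\tau$ with $\tau\geq n-2$, the functional is defined by restriction.

The operator $2\Delta_g-\langle\nabla^gf_g,\nabla^g\cdot\rangle_g$ is a small perturbation of $2\Delta$, so \eqref{eqf} gives
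\begin{equation}\label{estf}
\|f_g\|_{C^{2,\alpha}_\sigma}\leq C\|\Sc_g\|_{C^{0,\alpha}_{\sigma+2}},\qquad
\|f_g\|_{H^2_{\nm}}+\|E(g)\|_{\np}\leq C\|\Ric(g)\|_{\np}.
\end{equation}

\subsection{The Ricci--DeTurck operator}
Put $V(g,g')^l:=g^{ij}(\Gamma(g)^l_{ij}-\Gamma(g')^l_{ij})$ and $V(g):=V(g,g_b)$, and let
\[
P(g):=-2\Ric(g)+\Li_{V(g)}g .
\]
Then $D_{g_b}P=L$. If $g=g_b+h$, then by \cite[Lemma 2.1]{Shi}
\begin{equation}\label{shi}
P(g)=g^{ij}\nabla_i\nabla_jh+\mathcal P_0(h)*\Rm+\mathcal P_1(h)*\nabla h*\nabla h,
\end{equation}
with $\mathcal P_0,\mathcal P_1$ analytic and $\mathcal P_0(0)=0$. Hence, if $|g-g_b|_2\leq\eps$ and $|g'-g_b|_2\leq\eps$,
\begin{equation}\label{taylor}
|D_gP(\eta)-L\eta|\leq C\eps\rho^{-2}|\eta|_2,\qquad
|P(g')-P(g)-D_gP(g'-g)|\leq C\rho^{-2}|g'-g|_2^2 .
\end{equation}
With $\mathrm b_g:=\dv_g-\frac12\nabla^g\tr_g$, the Bianchi identity reads
\begin{equation}\label{bianchi}
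\mathrm b_g(P(g))=\Delta_gV(g)+\Ric(g)(V(g)).
\end{equation}
Finally, let $J_gX:=g^{ij}\big(\nabla_i\nabla_jX+\Rm(X,\partial_i)\partial_j\big)$ be the $g$-trace of the Lie derivative of the connection of $g_b$. Note that $J_{g_b}=\Delta$. Differentiating $V(\phi^*g,\phi^*g_b)=\phi^*V(g)$ along the flow of $X$ gives
\begin{equation}\label{noether}
D_gV(\Li_Xg)=[X,V(g)]+J_gX,\qquad D_gP(\Li_Xg)=\Li_XP(g)+\Li_{J_gX}\,g .
\end{equation}

\section{A finite-dimensional reduction}\label{s2}

Let $K:=\ker_{1/2}L$. If $\Gamma$ is trivial, then $N=\RR^n$ by Bishop--Gromov, and $K=0$. In that case Propositions \ref{family} and \ref{key} are trivial, with $g_k=g_b$ and $c_k,F,\pi,\kk$ all zero, and Lemma \ref{linear} is only needed for $\beta>2$, where it is (F1). So in the constructions of Sections \ref{s2} and \ref{s3} we assume that $\Gamma$ is nontrivial. Then $\Gamma$ fixes no nonzero vector.

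\subsection{The kernel of the Lichnerowicz operator}
Let $\mathcal A$ be the space of $\Gamma$-invariant linear vector fields on $\RR^n$ with symmetric matrix. Let $\mathcal B$ be the space of $\Gamma$-invariant homogeneous quadratic vector fields. Then
\begin{equation}\label{quad}
a^{ij}\partial_i\partial_jB=0\qquad\text{for $B\in\mathcal B$ and every constant $\Gamma$-invariant tensor $a^{ij}$,}
\end{equation}
because the left side is an invariant constant vector. Thus $\Delta(\chi Z)=O(\rho^{1-n})$ for $Z\in\mathcal A\oplus\mathcal B$. So there is a unique harmonic vector field $X_Z\in\chi Z+C^{2,\alpha}_{1/2}$. Set
\[
\mathcal H_0:=\{\Li_{X_A}g_b:A\in\mathcal A\},\qquad \mathcal H_1:=\{\Li_{X_B}g_b:B\in\mathcal B\}.
\]

\begin{lemma}\label{kernel}
The elements of $K$ are trace-free, divergence-free and $O(\rho^{-n})$. Moreover,
\[
\ker_{-1/2}L=K\oplus\mathcal H_0,\qquad \mathcal H:=\ker_{-3/2}L=K\oplus\mathcal H_0\oplus\mathcal H_1 .
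\]
\end{lemma}

\begin{proof}
The first assertion is known, see \cite[Proposition 5.1]{DO1}; we recall the argument. The trace and the divergence of $h\in K$ are harmonic and decay, so they vanish. Now apply (F2) repeatedly. The leading term of $h$ is divergence-free for $g_e$. This excludes a leading term $a_{ij}r^{2-n}$. For a leading term $a_{ijl}\partial_lr^{2-n}$, it gives $a_{ijl}+a_{lji}=v_j\delta_{il}$. The vector $v$ is invariant, hence zero. Then $a$ is symmetric in $(i,j)$ and skew in $(i,l)$, so $a=0$. Thus $h=O(\rho^{-n})$.

By \eqref{noether}, $L$ annihilates $\mathcal H_0$ and $\mathcal H_1$. The map $Z\mapsto\Li_Zg_e$ is an equivariant bijection from symmetric linear vector fields to constant symmetric $2$-tensors. It is also one from quadratic vector fields to symmetric $2$-tensors with linear coefficients, since there is no quadratic Killing field and the dimensions agree. By (F2), we can therefore remove the linear term of $h\in\mathcal H$ with a unique element of $\mathcal H_1$, and then the constant term with a unique element of $\mathcal H_0$.
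\end{proof}

Let $\Pi$ be the $L^2$-orthogonal projection onto $K$. By Lemma \ref{kernel}, $|\Pi T|\leq C\|T\|_\beta$ for every $\beta>0$. Fix a finite-dimensional space $\mathcal C$ of smooth compactly supported symmetric $2$-tensors such that the $L^2$-pairing between $\mathcal C$ and $\mathcal H$ is perfect. Let $\pi=\pi_K+\pi_0+\pi_1$ be the projection onto $K\oplus\mathcal H_0\oplus\mathcal H_1$ with kernel $\mathcal C^\perp$. It only depends on the restriction of a tensor to a fixed compact set.

\subsection{The reduced function}

\begin{prop}\label{family}
There is an analytic family of metrics $g_k$, defined for small $k\in K$, with
\[
g_k=g_b+k+O(|k|^2),\qquad\pi_K(g_k-g_b)=k,\qquad c_k:=P(g_k)\in\mathcal C,\qquad\|g_k-g_b\|_{C^{2,\alpha}_n}\leq C|k|.
\]
The maps $\omega(k):=\Pi c_k$ and $F(k):=\lam(g_k)$ are analytic, $F(k)=O(|k|^3)$, and
\begin{gather}
|c_k|+\|\Ric(g_k)\|_{C^{0,\alpha}_{n+3/2}}\leq C|\omega(k)|,\label{ck}\\
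|2\nabla F(k)-\omega(k)|\leq C|k|\,|\omega(k)|.\label{gradF}
\end{gather}
\end{prop}

\begin{proof}
Consider the analytic map
\[
C^{10,\alpha}_{n-1/2}\times\mathcal C\to C^{8,\alpha}_{n+3/2}\times K,\qquad(h,c)\mapsto\big(P(g_b+h)-c,\ \pi_Kh\big).
\]
At this weight, $L$ has kernel $K$ and image $\mathcal H^\perp$. So the differential at $0$ is invertible, and we define $(g_k-g_b,c_k)$ as the preimage of $(0,k)$. Then $c_k=O(|k|^2)$. By \eqref{shi}, $L(g_k-g_b)$ is $O(|k|^2)$ in $C^{0,\alpha}_{2n+1}$. Hence (F2) gives the bound in $C^{2,\alpha}_n$.

Let $V:=V(g_k)$. The operator $\Delta$ is injective and Fredholm on vector fields in $C^{2,\alpha}_{n+1/2}$. So \eqref{bianchi} gives
\[
\|V\|_{C^{2,\alpha}_{n+1/2}}\leq C|c_k|,\qquad\|\Delta V-\mathrm b_{g_b}(c_k)\|_{C^0_{n+5/2}}\leq C|k||c_k| .
\]
Pair the second expression with $X_Z=O(\rho^2)$. The decay of $V$ allows us to integrate by parts, so $\int\langle\Delta V,X_Z\rangle=0$. Writing $\mathsf Gh:=h-\frac12(\tr h)g_b$, we obtain
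\[
\Big|\int\langle c_k,\mathsf G\Li_{X_Z}g_b\rangle\Big|=2\Big|\int\langle\mathrm b_{g_b}(c_k),X_Z\rangle\Big|\leq C|k||c_k||Z|,\qquad Z\in\mathcal A\oplus\mathcal B .
\]
The map $\mathsf G$ is invertible, commutes with $L$ and fixes $K$. Hence $\mathcal H=K\oplus\mathsf G(\mathcal H_0\oplus\mathcal H_1)$, and so $|c_k|\leq C|\omega(k)|+C|k||c_k|$. Since $2\Ric(g_k)=\Li_Vg_k-c_k$, this proves \eqref{ck}.

By \eqref{estf} and \eqref{ck}, the vector field $Y:=V+\nabla^{g_k}f_{g_k}$ is $O(|\omega(k)|)$ in $C^1_{\sigma+1}$. For $v\in K$, formula \eqref{firstvar} gives
\begin{align*}
2D_kF(v)&=\int\big\langle c_k-\Li_Yg_k,\,\partial_vg_k\big\rangle_{g_k}e^{-f_{g_k}}d\mu_{g_k}\\
&=\int\langle c_k-\Li_Yg_b,v\rangle+O(|k||\omega(k)||v|).
\end{align*}
As $\dv v=0$, this is \eqref{gradF}. In particular $\nabla F=O(|k|^2)$.
\end{proof}

\begin{lemma}\label{linear}
Let $\beta\in(0,n)\setminus\{1,2\}$. Let $\pi^\beta$ be $\pi$ if $\beta<1$, $\pi_K+\pi_0$ if $1<\beta<2$, and $\pi_K$ if $\beta>2$. For $\eta\in H^2_{\beta-2}$ and small $k\in K$, we have $\Pi(L\eta+c_k)=\omega(k)$ and
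\[
\|\eta\|_{H^2_{\beta-2}}+|\omega(k)|\leq C\big(\|L\eta+c_k\|_\beta+|\pi^\beta\eta|\big).
\]
\end{lemma}

\begin{proof}
Since $K\subset\ker_{n-\beta}L$, (F1) gives $\Pi L\eta=0$. Hence $|\omega(k)|$ is bounded by $C\|L\eta+c_k\|_\beta$. By \eqref{ck}, so are $|c_k|$ and $\|L\eta\|_\beta$. Finally, $L$ is Fredholm on $H^2_{\beta-2}$, and $\pi^\beta$ is a projection onto its kernel.
\end{proof}

Here is a first consequence. Let $g$ be close to $g_b$ in $C^{2,\alpha}_\sigma$ with $\sigma>\frac{n-2}2$, and let $k:=\pi_K(g-g_b)$. Apply the lemma to $\eta=g-g_k$, and absorb the error term given by \eqref{taylor}. This yields
\begin{equation}\label{strong}
\|g-g_k\|_{H^2_{\nm}}+|\omega(k)|\leq C\|P(g)\|_{\np}.
\end{equation}

\subsection{The exponent $\theta_b$ and integrability}

\begin{defn}
The number $\theta_b$ is the largest $\theta\leq1$ such that $|F|^{2-\theta}\leq C|\nabla F|^2$ near $0$ for some $C$. The metric $g_b$ is \emph{integrable} if every $v\in K$ is the initial velocity of a $C^1$ curve of Ricci-flat metrics starting at $g_b$ in $g_b+C^{2,\alpha}_\sigma$, with $\frac{n-2}{2}<\sigma<n-2$.
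\end{defn}

For a real analytic germ, the gradient inequality holds with some $\theta>0$ \cite{Loj}, and the best exponent is rational and attained \cite{BR}. So $\theta_b$ is well defined. By Theorem \ref{thmA}, it does not depend on our choices.

\begin{lemma}\label{twothirds}
Suppose that $0$ lies in the closure of $\{F>0\}$, and that $F^{2-\theta}\leq C|\nabla F|^2$ on this set near $0$ for some $\theta>0$. Then $\theta\leq\frac23$. The same holds for $-F$.
\end{lemma}

\begin{proof}
On this set, $u:=F^{\theta/2}$ satisfies $|\nabla u|\geq c$. Start at one of its points with $|k|<s$, and follow $\nabla u/|\nabla u|$ for time $s$. We reach a point where $|k|<2s$ and $u\geq cs$. But $u\leq Cs^{3\theta/2}$ there. Let $s\to0$.
\end{proof}

\begin{prop}\label{integrable}
If $g_b$ is integrable, then $F\equiv0$ and $\theta_b=1$. Otherwise $\theta_b\leq\frac23$.
\end{prop}

\begin{proof}
If $F\equiv0$, every $g_k$ is Ricci-flat by \eqref{gradF} and \eqref{ck}, so $g_b$ is integrable. If $F\not\equiv0$, then $\theta_b\leq\frac23$ by Lemma \ref{twothirds}.

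It remains to show that integrability forces $F\equiv0$. Let $g(s)$ be a curve of Ricci-flat metrics with velocity $v\in K$. Apply Lemma \ref{gauge} with $Z=0$ and $A=0$. Since $\mathrm b_{g_b}(v)=0$, the resulting diffeomorphisms are $o(s)$-close to the identity. We get metrics $\tilde g(s)$ with $P(\tilde g(s))=0$ and $k_s:=\pi_K(\tilde g(s)-g_b)=sv+o(s)$. By \eqref{strong}, $\omega(k_s)=0$. If $\omega$ had a first nonzero homogeneous term, it would thus vanish at every $v\in K$. So $\omega\equiv0$, and $F\equiv0$ by \eqref{gradF}.
\end{proof}

\section{An estimate on the reduced gradient in weak norms}\label{s3}

Estimate \eqref{strong} controls $\omega$ by a norm of $P(g)$ that gives much weight to infinity. A better choice of $k$ allows any positive weight.

\begin{prop}\label{key}
There is a $C^2$ function $\kk(g)\in K$ of the variable $\pi(g-g_b)$, defined near $0$, with $\kk(g_k)=k$ and $D_{g_b}\kk=\pi_K$, which has the following property. Given $\sigma,\beta>0$, there is $C$ such that for small $\eps$,
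\[
\|g-g_b\|_{C^2_\sigma}\leq\eps\quad\Longrightarrow\quad\big|\omega(\kk(g))-\Pi P(g)\big|\leq C\eps\,\|P(g)\|_\beta .
\]
In particular, $|\nabla F(\kk(g))|\leq C\|P(g)\|_\beta$.
\end{prop}

\begin{proof}
We may assume that $\sigma,\beta<1$. We integrate $\mathcal H_0$ to actual diffeomorphisms, and treat $\mathcal H_1$ to first order.

\emph{Step 1: definition of $\kk$.} For small $(k,A)\in K\times\mathcal A$, apply Lemma \ref{gauge} to $g_k$, with $Z=V(g_k)$, weight $\frac52$ and $m=10$. It gives a diffeomorphism $\Phi$ asymptotic to $\mathrm{Id}+A$. The metric $\bar g=\bar g_{k,A}:=\Phi_*g_k$ satisfies
\begin{equation}\label{Pbar}
P(\bar g)=\Phi_*c_k,\qquad\bar g_{k,0}=g_k .
\end{equation}
Let $a:=(\mathrm{Id}+A)_*g_e$, a constant invariant tensor. Composition with $\Phi^{-1}$ costs one space derivative for each derivative in the parameters. So $\bar g-g_b-\chi(a-g_e)$ is a $C^2$ function of $(k,A)$ with values in $C^5_{5/2}$.

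For $B\in\mathcal B$, identity \eqref{quad} shows that $J_{\bar g}(\chi B)\in C^{1,\alpha}_{5/2}$. The operator $J_{\bar g}:C^{3,\alpha}_{1/2}\to C^{1,\alpha}_{5/2}$ is close to $\Delta$, hence invertible. So there is a unique $X\in\chi B+C^{3,\alpha}_{1/2}$ with $J_{\bar g}X=0$. Put $\xi:=\Li_X\bar g$. By construction and by \eqref{noether},
\begin{equation}\label{xi}
|\xi|_2\leq C|B|\rho,\qquad\pi\xi=\Li_{X_B}g_b+O\big((|k|+|A|)|B|\big),\qquad D_{\bar g}P(\xi)=\Li_X\Phi_*c_k .
\end{equation}

The map $(k,A,B)\mapsto\pi(\bar g+\xi-g_b)$ is $C^2$. Its differential at $0$ sends $(k,A,B)$ to $k-\Li_{X_A}g_b+\Li_{X_B}g_b$, and is invertible. So for $g$ as in the statement there are unique parameters $k,A,B=O(\eps)$ with
\[
\pi(g-\bar g-\xi)=0 .
\]
We set $\kk(g):=k$. This function has the first two properties claimed.

Write $p:=P(g)$, $\eta:=g-\bar g$ and $\omega:=\omega(k)$. Then $|\eta|_2\leq C\eps$. Since $c_k\in\mathcal C$, estimate \eqref{ck} shows that $\Phi_*c_k-c_k$ and $\Li_X\Phi_*c_k$ are $O(\eps|\omega|)$, with support in a fixed compact set.

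\emph{Step 2: the size of $B$.} Let $1<\beta'<2$. By \eqref{xi},
\[
|B|\leq C|\pi\eta|\leq C\|\eta\|_{H^2_{\beta'-2}}<\infty,\qquad|(\pi_K+\pi_0)\eta|\leq C\eps|B| .
\]
By \eqref{taylor} and \eqref{Pbar}, $\|p-c_k-L\eta\|_{\beta'}\leq C\eps\big(\|\eta\|_{H^2_{\beta'-2}}+|\omega|\big)$. Lemma \ref{linear} and absorption give $|B|\leq C\|p\|_{\beta'}$.

Now take $s:=\frac1{2-\beta}\in(\frac12,1)$ and
\[
\beta':=s\beta+(1-s)\big(2+\tfrac\sigma2\big)=1+(1-s)\tfrac\sigma2\in(1,2).
\]
We have $\|p\|_{2+\sigma/2}\leq C\eps$. So H\"older's inequality yields $|B|\leq C\eps^{1-s}\|p\|_\beta^s$, that is,
\begin{equation}\label{B}
\eps^\beta|B|^{2-\beta}\leq C\eps\|p\|_\beta .
\end{equation}

\emph{Step 3: the weight $\beta$.} Let $\eta_0:=\eta-\xi$. Then $\eta_0\in H^2_{\beta-2}$ and $\pi\eta_0=0$. By \eqref{taylor}, \eqref{Pbar} and \eqref{xi},
\[
p=\Phi_*c_k+\Li_X\Phi_*c_k+D_{\bar g}P(\eta_0)+Q,\qquad|Q|\leq C\rho^{-2}|\eta|_2^2 .
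\]
Where $|\eta_0|_2\geq|B|\rho$, we have $|\eta|_2^2\leq C\eps|\eta_0|_2$. Elsewhere $|\eta|_2\leq C\min\{\eps,|B|\rho\}$. Moreover,
\[
\big\|\rho^{-2}\min\{\eps,|B|\rho\}^2\big\|_\beta^2\leq C\int_0^\infty\min\{\eps/r,|B|\}^4\,r^{2\beta-1}dr\leq C\eps^{2\beta}|B|^{4-2\beta}.
\]
Together with \eqref{B} and \eqref{taylor}, this gives
\begin{equation}\label{final}
\|p-c_k-L\eta_0\|_\beta\leq C\eps\big(\|\eta_0\|_{H^2_{\beta-2}}+|\omega|+\|p\|_\beta\big).
\end{equation}
Lemma \ref{linear} and absorption give $\|\eta_0\|_{H^2_{\beta-2}}+|\omega|\leq C\|p\|_\beta$. So the right side of \eqref{final} is at most $C\eps\|p\|_\beta$. Since $\Pi(p-c_k-L\eta_0)=\Pi p-\omega$, the estimate follows. The last assertion is then a consequence of \eqref{gradF}.
\end{proof}

\section{The optimal \L{}ojasiewicz inequality for $\lam$}\label{s4}

In this section $\alpha,\tau,\beta$ are as in Theorem \ref{thmA}. We fix $\sigma\in(\frac{n-2}2,n-2)$ with $\sigma\leq\tau$.

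\subsection{An inequality with two norms}

\begin{prop}\label{twonorm}
For $g$ close enough to $g_b$ in $C^{2,\alpha}_\sigma$,
\[
|\lam(g)|\leq C\|E(g)\|_\beta^{\frac2{2-\theta_b}}+C\|E(g)\|_{\np}^2 .
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{gauge} with $A=0$ and $Z=-\nabla^gf_g$, and replace $g$ by $\Phi_*g$. This preserves $\lam$ and changes the norms of $E$ by bounded factors. We now have $V(g)=-\nabla^gf_g$, so that $P(g)=-2E(g)$.

Put $e:=\|E(g)\|_{\np}$, $k:=\pi_K(g-g_b)$ and $\eta:=g-g_k$. By \eqref{strong}, $\|\eta\|_{H^2_{\nm}}+|\omega(k)|\leq Ce$. For $s\in[0,1]$, estimates \eqref{estf} and \eqref{ck} give
\[
\|E(g_k+s\eta)\|_{\np}\leq C\|\Ric(g_k)\|_{\np}+C\|\eta\|_{H^2_{\nm}}\leq Ce .
\]
Integrating \eqref{firstvar} in $s$, we get $|\lam(g)-F(k)|\leq Ce^2$.

Next, $|\kk(g)-k|=|\kk(g)-\kk(g_k)|\leq C|\pi\eta|\leq Ce$ and $|\nabla F(k)|\leq Ce$. Hence $|F(\kk(g))-F(k)|\leq Ce^2$. Finally, by Proposition \ref{key},
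\[
|F(\kk(g))|^{2-\theta_b}\leq C|\nabla F(\kk(g))|^2\leq C\|E(g)\|_\beta^2 .\qedhere
\]
\end{proof}

\subsection{An estimate on the potential function at infinity}
In general $f_g$ decays no faster than $\rho^{2-n}$. So for large $\tau$ we cannot interpolate on $E(g)$ directly, and we use the next lemma instead.

\begin{lemma}\label{tail}
There is $\Lambda\geq2$ such that, for $g$ close to $g_b$ in $C^{2,\alpha}_\sigma$ and all large $R$,
\[
\|E(g)\|_{\np}\leq C\|\rho E(g)\|_{L^2(\rho\leq2\Lambda R)}+C\|\rho\Ric(g)\|_{L^2(\rho\geq R)} .
\]
\end{lemma}

\begin{proof}
Let $\Omega:=\{\rho\geq R\}$ and $f:=f_g$, and set
\[
I:=\|\nabla f\|_{L^2(\Omega)},\qquad I_0:=\|\nabla f\|_{L^2(R\leq\rho\leq2R)},\qquad S:=\|\rho\Ric(g)\|_{L^2(\Omega)} .
\]
These are finite. Integration by parts along rays gives Hardy's inequality $\|\rho^{-1}u\|_{L^2(\Omega)}\leq C\|\nabla u\|_{L^2(\Omega)}$ for $u=O(\rho^{-\sigma})$. No condition on $\partial\Omega$ is needed, as the boundary term has the favourable sign.

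Let $\zeta_R$ be a cut-off function equal to $0$ on $\{\rho\leq R\}$ and to $1$ on $\{\rho\geq2R\}$, with $|\nabla\zeta_R|\leq C/R$. Multiply \eqref{eqf} by $\zeta_Rf$ and integrate. Since $|f|$ is small, we obtain
\[
I^2\leq CI_0^2+C(I_0+S)\|\rho^{-1}f\|_{L^2(\Omega)},\qquad\text{hence}\qquad I\leq C(I_0+S).
\]
Hardy's inequality for $u=(1-\zeta_{\Lambda R})|\nabla^gf|_g$ gives
\[
I_0\leq CR\,\|\nabla^{g,2}f\|_{L^2(R\leq\rho\leq2\Lambda R)}+C\Lambda^{-1}I ,
\]
with $C$ independent of $\Lambda$. Fix $\Lambda$ large. As $\nabla^{g,2}f=E-\Ric$, we get $I\leq C\|\rho E\|_{L^2(\rho\leq2\Lambda R)}+CS$. Interior $H^2$-estimates for \eqref{eqf} on dyadic annuli give $\|\rho\nabla^{g,2}f\|_{L^2(\rho\geq2R)}\leq C(I+S)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}, part (1)]
The assertions about $\theta_b$ were proved in Section \ref{s2}. For $g\in B_{C^{2,\alpha}_\tau}(g_b,\eps)$, Lemma \ref{tail} gives
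\[
\|E\|_{\np}\leq CR^{\np-\beta}\|E\|_\beta+CR^{\nm-\tau}.
\]
If $E\neq0$, choose $R=\|E\|_\beta^{-1/(\tau+2-\beta)}$, which is large when $\eps$ is small. Since
\begin{equation}\label{thetainf}
2-\theta_\infty=\frac{2(\tau+2-\beta)}{2\tau-n+2},
\end{equation}
we find $\|E\|_{\np}^2\leq C\|E\|_\beta^{2/(2-\theta_\infty)}$. Proposition \ref{twonorm} now gives $|\lam(g)|\leq C\|E\|_\beta^{2/(2-\theta_*)}$.
\end{proof}

\subsection{Optimality of the exponent}
The first family of metrics below is a nonlinear version of the example in \cite[Section 6.2]{DO1}.

\begin{proof}[Proof of Theorem \ref{thmA}, part (2)]
Assume that \eqref{loja} holds for some $\theta<2$. We first show that $\theta\leq\theta_\infty$.

Let $G>0$ be a function that is harmonic outside a compact set and asymptotic to $r^{2-n}$. It is obtained by applying $-\Delta^{-1}$ to a suitably normalized nonnegative bump function. Fix $0\neq\psi\in C_c^\infty((1,2))$ and a small $a>0$. For large $R$, put
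\[
s:=R^{n-2}G,\qquad u:=1+aR^{-\tau}\psi(s),\qquad g:=u^{\frac4{n-2}}g_b .
\]
Then $\|g-g_b\|_{C^{2,\alpha}_\tau}\leq Ca<\eps$. With $a_n:=\frac{4(n-1)}{n-2}$, the integral in \eqref{inf} equals $\int\big(4u^2|\nabla w|^2-a_nw^2u\Delta u\big)$. Testing it with $w=1/u$ gives
\[
\lam(g)\leq-\frac4{n-2}\int|\nabla\log u|^2\leq-cR^{n-2-2\tau}.
\]

Since $s$ is harmonic on $\{s\leq2\}$, the equation $-4\Delta_gw+\Sc_gw=0$ for a function $w(s)$ reduces there to
\[
4(u^2w')'+a_nuu''w=0 .
\]
Take the solution with $w=1$ for $s\geq2$. It satisfies $\|w-1\|_{C^2([0,2])}\leq CR^{-\tau}$. By uniqueness, $e^{-f_g/2}=w(s)/w(0)$. Thus $E(g)$ vanishes on $\{s\geq2\}$, and $|E(g)|\leq CR^{n-2-\tau}\rho^{-n}$ on $\{s\leq2\}\subset\{\rho\geq cR\}$. As $\beta<n$, we get $\|E(g)\|_\beta\leq CR^{\beta-\tau-2}$. Letting $R\to\infty$ in \eqref{loja} and using \eqref{thetainf}, we conclude that $\theta\leq\theta_\infty\leq1$.

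Suppose in addition that $\tau\leq n$. Then $g_k\in B_{C^{2,\alpha}_\tau}(g_b,\eps)$ for small $k$. By \eqref{estf}, \eqref{ck} and \eqref{gradF}, $\|E(g_k)\|_\beta\leq C|\nabla F(k)|$. Hence $|F|^{2-\theta}\leq C|\nabla F|^2$ near $0$, and $\theta\leq\theta_b$.
\end{proof}

\section{Stability and instability along the Ricci flow}\label{s5}

Let $\alpha,\tau,\nu,\theta$ be as in Theorem \ref{thmB}. Fix $\delta$ with $0<\delta<\min\{1,\ \tau-2\nu,\ n-2-\tau\}$, and put
\[
\gamma:=\frac{\tau-\delta}2>\nu,\qquad U(x,t):=\rho^{-\delta}(\rho^2+t)^{-1-\gamma},\qquad\kappa(t):=(1+t)^{-1-\gamma}.
\]
Then $U(\cdot,0)=\rho^{-\tau-2}$, $U\leq\rho^{-\delta}\kappa$, and $\int_0^\infty U\,dt=\gamma^{-1}\rho^{-\tau}$.

The Ricci--DeTurck flow $\partial_tg=P(g)$ is the Ricci flow pulled back by diffeomorphisms. We call a solution on $[0,T]$ \emph{$\eps$-small} if
\[
\|g(0)-g_b\|_{C^{2,\alpha}_\tau}\leq\eps\qquad\text{and}\qquad\sup_{t\in[0,T]}\|g(t)-g_b\|_{C^0_\tau}\leq\eps .
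\]
We use the standard local theory for the system \eqref{shi}, see \cite{Shi,SW}. Small initial data generate a solution for a short time, smooth for $t>0$. For an $\eps$-small solution, Schauder estimates on parabolic cylinders of radius comparable to $\rho$ give
\begin{equation}\label{schauder}
\sup_{t\in[0,T]}\|g(t)-g_b\|_{C^{2,\alpha}_\tau}\leq C\eps .
\end{equation}
The solution then extends beyond $T$, and is Lipschitz in time with values in $C^0_\tau$. The same estimate holds for ancient solutions, with no initial condition. In this section, constants do not depend on $T$. We write $\Box:=\partial_t-g^{ij}\nabla_i\nabla_j$.

\subsection{Decay in the directions orthogonal to the kernel}
We write $L\leq0$ if $\int\langle Lh,h\rangle\leq0$ for all $h\in C_c^\infty$, hence by density for all $h\in H^2_{\nm}$. In dimension $4$, the following Liouville theorem is found in \cite[Section 5]{BK} and \cite[Proposition 5.3]{DO3}.

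\begin{lemma}\label{liouville}
Assume that $L\leq0$. Let $u$ solve $\partial_tu=Lu$ on $N\times(-\infty,0]$, with $|u|\leq\rho^{-\delta}$ and $\Pi u(t)=0$ for all $t$. Then $u=0$.
\end{lemma}

\begin{proof}
Fix $\sigma\in(\frac{n-2}2,n-2)$. We have $(\partial_t-\Delta)|u|\leq C\rho^{-3}|u|$. The barriers of Lemma \ref{barrier} and the maximum principle on the end give, for $t\geq t_0$,
\[
|u|\leq C\rho^{-\sigma}+C\rho^{-\delta/2}(\rho^2+t-t_0)^{-\delta/4}.
\]
Let $t_0\to-\infty$. By interior estimates, $|\nabla^ju|\leq C_j\rho^{-\sigma-j}$ for all $j$.

So $Q(t):=-\int\langle Lu,u\rangle$ is bounded and nonnegative, and $Q'=-2\|Lu\|_{L^2}^2$. Hence $Lu(t_i)\to0$ in $L^2$ along some sequence $t_i\to-\infty$. Since $|Lu||u|\leq C\rho^{-2\sigma-2}$, which is integrable, $Q(t_i)\to0$. Thus $Q\equiv0$ and $Lu\equiv0$. It follows that $u=\Pi u=0$.
\end{proof}

Along an $\eps$-small solution, set $\mathcal E_t:=D_{g(t)}P-L$. Let $(e_i)$ be an orthonormal basis of $K$, and choose compactly supported smooth tensors $\tilde e_i$ with $\Pi\tilde e_i=e_i$. By \eqref{shi} and \eqref{schauder},
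\begin{equation}\label{adjoint}
|\mathcal E_te_i|+|\mathcal E_t^*e_i|\leq C\eps\rho^{-n-2}.
\end{equation}
So $\mathcal R_tq:=\sum_i\langle q,\mathcal E_t^*e_i\rangle_{L^2}\,\tilde e_i$ is an operator of norm $O(\eps)$ on $C^0$, whose values have a fixed compact support. The linear equation
\begin{equation}\label{lineq}
\partial_tq=D_{g(t)}P(q)-\mathcal R_tq
\end{equation}
is a bounded perturbation of a uniformly parabolic system. It is well posed in $C^0_{\tau+2}$, and it preserves $\Pi q$ by the choice of $\mathcal R_t$.

\begin{prop}\label{decay}
Assume that $L\leq0$ and that $\eps$ is small. If $q$ solves \eqref{lineq} on $[t_0,T]$ and $\Pi q(t_0)=0$, then
\[
|q(x,t)|\leq C\,U(x,t-t_0)\,\|q(t_0)\|_{C^0_{\tau+2}} .
\]
\end{prop}

\begin{proof}
By \eqref{schauder} we may take $t_0=0$. The number $M:=\sup|q|/U$ is finite, since $T$ is.

Fix $s\in(1,2)$ with $s(\tau+2+\delta)<n$. Outside a compact set,
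\[
|\Box q|\leq C\eps\rho^{-1}|\nabla q|+C(\eps+\rho^{-1})\rho^{-2}|q| .
\]
At points of that region where $q\neq0$, it follows that
\[
\Box|q|^s\leq s|q|^{s-2}\big(\langle q,\Box q\rangle-(s-1)g^{ij}\langle\nabla_iq,\nabla_jq\rangle\big)\leq C(\eps+\rho^{-1})\rho^{-2}|q|^s .
\]
Lemma \ref{barrier}, with $a=s\delta$ and $m=s(1+\gamma)$, provides a supersolution comparable to $U^s$ on $\{\rho\geq R\}$, for some fixed large $R$. By the maximum principle,
\begin{equation}\label{outer}
M\leq C\|q(0)\|_{C^0_{\tau+2}}+C\sup_{\{\rho\leq R\}\times[0,T]}|q|/U .
\end{equation}

Suppose that the proposition fails. Then there are $\eps_j\to0$ and solutions $q_j$ with $M_j=1$ and $\|q_j(0)\|_{C^0_{\tau+2}}\to0$. By \eqref{outer}, there are points $(x_j,t_j)$ with $\rho(x_j)\leq R$ and $|q_j(x_j,t_j)|\geq c\kappa(t_j)$. The maximum principle gives $\sup|q_j(t)|\leq e^{Ct}\sup|q_j(0)|$, so $t_j\to\infty$.

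By interior parabolic estimates, a subsequence of $t_j^{1+\gamma}q_j(\cdot,t_j+t)$ converges locally uniformly on $N\times(-\infty,0]$. The limit $u$ is nonzero, solves $\partial_tu=Lu$, and satisfies $|u|\leq\rho^{-\delta}$. By dominated convergence, $\Pi u=0$. This contradicts Lemma \ref{liouville}.
\end{proof}

\subsection{A bound on the length of the flow}
In this subsection $L\leq0$, and $g(t)$ is an $\eps$-small solution on $[0,T]$. Put $p:=P(g(t))$ and $q:=p-\Pi p$, and define
\begin{gather*}
z(t):=\|p\|_{C^0_\delta},\qquad y(t):=\|q\|_{C^0_\delta},\qquad\ell(t):=\int_0^tz,\\
\varphi(t):=F(\kk(g(t))),\qquad p_0:=\|p(0)\|_{C^0_{\tau+2}}.
\end{gather*}

Since $\partial_tp=D_gP(p)$, the tensor $q$ solves \eqref{lineq} with the additional source term
\[
S:=\mathcal E_t\Pi p-\Pi\mathcal E_tp+\mathcal R_tq .
\]
We have $\Pi S=0$, and $|S|\leq C\eps z\rho^{-n}$ by \eqref{adjoint}. As $\tau+2<n$, Duhamel's formula and Proposition \ref{decay} give
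\[
|q(x,t)|\leq Cp_0U(x,t)+C\eps\int_0^tU(x,t-t')z(t')\,dt' .
\]
This has two consequences:
\begin{gather}
y\leq Cp_0\,\kappa+C\eps\,\kappa*z,\label{conv}\\
\|g(t)-g(0)\|_{C^0_\tau}\leq C\big(p_0+\ell(t)\big).\label{disp}
\end{gather}

On the other hand, Proposition \ref{key} with $\beta=\frac\delta2$ and \eqref{gradF} give
\[
2\nabla F(\kk(g))=\Pi p+O(\eps z),\qquad\frac d{dt}\kk(g)=\pi_Kp+O(\eps z)=\Pi p+O(y+\eps z).
\]
Since $z\leq C|\Pi p|+y$ and $\theta\leq\theta_b$, we deduce for small $\eps$ that
\begin{equation}\label{ode}
\varphi'\geq cz^2-Cy^2,\qquad|\varphi|^{2-\theta}\leq Cz^2 .
\end{equation}
Thus $\varphi$ can replace $\lam(g(t))$, which is not even defined when $\tau\leq\frac{n-2}2$.

\begin{prop}\label{length}
If $\eps$ is small and $\ell(T)\leq1$, then
\begin{gather}
c\int_0^Tz^2\leq\varphi(T)-\varphi(0)+Cp_0^2,\label{energy}\\
\int_t^{T-t}z\leq Ct^{-\nu}\qquad\text{for }0<t\leq T/2.\label{middle}
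\end{gather}
\end{prop}

\begin{proof}
By \eqref{conv} and Young's convolution inequality, $\|y\|_{L^2}\leq Cp_0+C\eps\|z\|_{L^2}$. Integrating \eqref{ode} gives \eqref{energy}.

Let $D(t):=\int_t^{T-t}z^2$ for $t\leq T/2$, and $D(t):=0$ for larger $t$. This function is nonincreasing, and bounded because $z\leq C$ and $\ell(T)\leq1$. Given $1\leq t\leq T/2$, choose
\[
t_1\in[t/2,t],\qquad t_2\in[T-t,T-t/2],\qquad\text{with }z(t_i)^2\leq2D(t/2)/t .
\]
At a time $t'\in[t_1,t_2]$, the interval $[0,t/4]$ contributes at most $C\kappa(t')$ to $\kappa*z$. The rest of the convolution only involves $z$ on $[t/4,T-t/4]$. Hence
\[
\int_{t_1}^{t_2}y^2\leq Ct^{-1-2\gamma}+C\eps^2D(t/4).
\]
Integrate the first inequality in \eqref{ode} over $[t_1,t_2]$, and use the second at both endpoints:
\[
D(t)\leq C\big(D(t/4)/t\big)^{\frac1{2-\theta}}+C\eps^2D(t/4)+Ct^{-1-2\gamma}.
\]
Now $\frac1{1-\theta}=1+2\nu$ and $\nu<\gamma$. So for small $\eps$, Young's inequality gives
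\[
D(t)\leq\tfrac12\,4^{-1-2\nu}D(t/4)+Ct^{-1-2\nu}.
\]
The finite number $M:=\sup_{t>0}t^{1+2\nu}D(t)$ therefore satisfies $M\leq\frac12M+C$. Finally, the Cauchy--Schwarz inequality on dyadic intervals yields
\[
\int_t^{T-t}z\leq\sum_{j\geq0}\big(2^{j+1}t\,D(2^jt)\big)^{1/2}\leq Ct^{-\nu}.\qedhere
\]
\end{proof}

From now on $\eps$ is fixed. By \eqref{disp} and a continuity argument, there is $\ell_0\in(0,1]$ with the following property. If $g(0)$ is close enough to $g_b$ in $C^{2,\alpha}_\tau$, then
\begin{equation}\label{cont}
\text{the solution exists and is $\eps$-small as long as }\ell(t)\leq\ell_0 .
\end{equation}

\subsection{The stable case}

\begin{prop}\label{stable}
If $L\leq0$ and $F\leq0$ near $0$, the conclusion of Theorem \ref{thmB}(1) holds.
\end{prop}

\begin{proof}
Suppose that $\ell(T)\leq\ell_0$. We have $\varphi(T)\leq0$, $|\varphi(0)|\leq C\eps_0^3$ and $p_0\leq C\eps_0$. So \eqref{energy} gives $\int_0^Tz^2\leq C\eps_0^2$. Together with \eqref{middle}, this shows that
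\[
\ell(T)\leq C\eps_0\sqrt t+Ct^{-\nu}\qquad\text{for every }t>0 .
\]
The choice $t=\eps_0^{-2/(1+2\nu)}$ gives $\ell(T)\leq C\eps_0^\theta$, which is less than $\ell_0$ if $\eps_0$ is small. By \eqref{cont} the flow exists for all time. By \eqref{disp} and \eqref{schauder} it stays within $C\eps_0^\theta$ of $g_b$ in $C^{2,\alpha}_\tau$.

Letting $T\to\infty$ in \eqref{middle} gives $\int_t^\infty z\leq Ct^{-\nu}$. So $g(t)$ converges uniformly, at the stated rate, to a metric $g_\infty$. By interpolation it converges in $C^{2,\alpha'}_{\tau'}$. Since $z$ is integrable, $P(g_\infty)=0$, and $g_\infty$ is smooth and ALE by elliptic regularity. The operator on the right of \eqref{bianchi} is a small perturbation of $\Delta$ on $C^{2,\alpha}_\tau$, hence injective. Thus $V(g_\infty)=0$ and $\Ric(g_\infty)=0$.
\end{proof}

\begin{prop}\label{locmax}
Let $\frac{n-2}2<\sigma<n-2$. Then $g_b$ is a local maximum of $\lam$ in $C^{2,\alpha}_\sigma$ if and only if $L\leq0$ and $F\leq0$ near $0$.
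\end{prop}

\begin{proof}
At a local maximum, clearly $F\leq0$. The Hessian of $\lam$ equals $\frac12L$ on divergence-free tensors, and nonpositivity there implies $L\leq0$ \cite[Proposition 3.4 and Lemma 3.18]{DO1}.

Conversely, apply Proposition \ref{stable} with $\tau=\sigma$ to a metric $g(0)$ near $g_b$. Choose $\sigma'>\frac{n-2}2$ and $\alpha'<\alpha$ with $\sigma'+\alpha'<\sigma$. For $t>0$, interior estimates at unit scale for $\partial_tp=D_gP(p)$ show that all derivatives of $p$ are $O(\rho^{-\sigma-2})$, locally uniformly in $t$. So the curve $g(t)$, with values in $C^{2,\alpha'}_{\sigma'}$, is $C^1$ on $(0,\infty)$. It is continuous on $[0,\infty]$ by interpolation.

Since $P+2E$ is a Lie derivative of $g$ and $\dv_g(e^{-f_g}E)=0$, formula \eqref{firstvar} gives
\[
\frac d{dt}\lam(g(t))=2\int|E|_g^2\,e^{-f_g}d\mu_g\geq0 .
\]
Hence $\lam(g(0))\leq\lam(g_\infty)$. The right side vanishes by Theorem \ref{thmA}, because $E(g_\infty)=0$.
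\end{proof}

These two propositions prove part (1) of Theorem \ref{thmB}. The next corollary follows by Witten's argument, used as in \cite{Has} and \cite[Section 8]{DO1}.

\begin{coro}\label{spin}
If $(N,g_b)$ is spin and has a nonzero parallel spinor, then the conclusion of Theorem \ref{thmB}(1) holds for every $\tau\in(0,n-2)$.
\end{coro}

\begin{proof}
We show that $\lam(g)\leq0$ near $g_b$. By cutting off and lowering the weight slightly, we may assume that $g-g_b$ has compact support. Identify the spinor bundles of $g$ and $g_b$, and let $\psi_0$ be a unit $g_b$-parallel spinor.

By the Lichnerowicz formula, the Dirac operator of $g_b$ is an isomorphism from the completion of $C_c^\infty$ for $\|\nabla\cdot\|_{L^2}$ onto $L^2$. By Hardy's inequality, so is the nearby Dirac operator $\mathcal D_g$. Hence there are spinors $\psi_j\in\psi_0+C_c^\infty$ with $\mathcal D_g\psi_j\to0$ in $L^2$. Testing \eqref{inf} with the Lipschitz function $|\psi_j|$ and using Kato's inequality, we get
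\[
\lam(g)\leq\int\big(4|\nabla^g\psi_j|^2+\Sc_g|\psi_j|^2\big)d\mu_g=4\int|\mathcal D_g\psi_j|^2d\mu_g\to0 .\qedhere
\]
\end{proof}

\subsection{The unstable case}

\begin{proof}[Proof of Theorem \ref{thmB}, part (2)]
By Proposition \ref{locmax}, there are two cases. In each we construct a nonconstant ancient solution that stays close to $g_b$ and has the stated decay. We then check that it is not Ricci-flat.

\emph{Case 1: $L\leq0$, and $F$ takes positive values arbitrarily near $0$.} By Lemma \ref{twothirds} with exponent $1$, there are $k_j\to0$ with $F(k_j)>j|\nabla F(k_j)|^2$. Let $g_j(t)$ be the flow starting at $g_{k_j}$. By \eqref{ck} and \eqref{gradF}, $p_0\leq C|\nabla F(k_j)|$.

As long as $\ell_j(t)\leq\ell_0$, estimate \eqref{energy} gives, for large $j$,
\[
\varphi_j(t)\geq F(k_j)-C|\nabla F(k_j)|^2\geq\tfrac12F(k_j)>0 .
\]
By \eqref{ode}, $z_j$ is then bounded below by a positive constant depending on $j$. So $\ell_j(T_j)=\ell_0$ at some finite time $T_j$. The maximum principle gives $z_j(t)\leq Ce^{Ct}p_0$, and $p_0\to0$. Hence $T_j\to\infty$, and $\ell_j(t)\to0$ for each fixed $t$. By \eqref{middle},
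\begin{equation}\label{back}
\limsup_{j\to\infty}\ell_j(T_j-t)\leq Ct^{-\nu}\qquad\text{for every }t>0 .
\end{equation}

A subsequence of $g_j(T_j+t)$ converges locally smoothly to an ancient solution $(g(t))_{t\leq0}$. By \eqref{back}, \eqref{disp} and \eqref{schauder}, $\|g(t)-g_b\|_{C^{2,\alpha}_\tau}\leq C|t|^{-\nu}$. Since $|P(g_j)|\leq C\rho^{-\tau-2}$ uniformly, the functions $z_j(T_j+\cdot)$ converge to $z$. So $\int_{-t}^0z\geq\ell_0-Ct^{-\nu}$, which is positive for large $t$. The solution is not constant.

\emph{Case 2: $L\leq0$ fails.} We use the usual unstable manifold construction. As $\Rm\to0$ at infinity, the top of the spectrum of $L$ is an eigenvalue $\Lambda>0$. Let $\phi$ be an eigentensor. Fix an integer $s>\frac n2+3$, and let $H^s$ denote the unweighted Sobolev space. For tensors on $N\times(-\infty,0]$, set
\[
\|v\|_*^2:=\sup_{t\leq0}e^{-3\Lambda t}\|v\|^2_{H^{s+1}}+\int_{-\infty}^0e^{-3\Lambda t}\|v\|^2_{H^{s+2}}\,dt .
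\]
Let $\mathcal IS(t):=\int_{-\infty}^te^{(t-t')L}S(t')\,dt'$. Since $L-\frac32\Lambda\leq-\frac12\Lambda$, the energy estimate gives $\|\mathcal IS\|_*^2\leq C\int_{-\infty}^0e^{-3\Lambda t}\|S\|^2_{H^s}dt$.

Let $Q(h):=P(g_b+h)-Lh$. By \eqref{shi}, for $h,h'$ small in $H^{s+1}$,
\begin{align*}
\|Q(h)-Q(h')\|_{H^s}\leq{}&C\big(\|h\|_{H^{s+1}}+\|h'\|_{H^{s+1}}\big)\|h-h'\|_{H^{s+2}}\\
&+C\big(\|h\|_{H^{s+2}}+\|h'\|_{H^{s+2}}\big)\|h-h'\|_{H^{s+1}}.
\end{align*}
So for small $a>0$, the map $v\mapsto\mathcal IQ(ae^{\Lambda t}\phi+v)$ is a contraction of $\{\|v\|_*\leq a\}$. Its fixed point gives a nonconstant ancient solution $g_b+h$, with $h=ae^{\Lambda t}\phi+O(ae^{3\Lambda t/2})$.

By \eqref{shi}, $\Box|h|^2\leq C|\Rm||h|^2$. On $\{\rho\geq R\}\times[t_0,0]$, with $R$ large, compare $|h|^2$ with the supersolution $Ca^2e^{\Lambda t}(\rho^{-2\tau}+e^{\Lambda t_0})$, and let $t_0\to-\infty$. With \eqref{schauder}, this gives $\|h(t)\|_{C^{2,\alpha}_\tau}\leq Cae^{\Lambda t/2}$.

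\emph{The solution is not Ricci-flat.} Suppose that $\Ric(g(t))=0$ for all $t$, and let $V:=V(g(t))$. Then $\partial_tg=\Li_Vg$, so $\partial_tV=J_gV$ by \eqref{noether}. Since $g_b$ is Ricci-flat, $\Box|V|\leq C\eps\rho^{-2}|V|$.

The function $\psi:=-\Delta^{-1}\rho^{-\delta-2}$ lies in $C^{2,\alpha}_\delta$, and $\psi\geq c\rho^{-\delta}$ by the maximum principle. Hence $\Box\psi\geq c\rho^{-2}\psi$. If $\eps$ was fixed small enough, $\sup_N|V|/\psi$ is therefore nonincreasing in time. It tends to $0$ as $t\to-\infty$. So $V\equiv0$ and $g(t)$ is constant, a contradiction.
\end{proof}

\appendix

\section{Prescribing the DeTurck vector field}\label{appA}

We need the harmonic map gauge with a prescribed linear part at infinity. Fix an auxiliary metric equal to $g_e$ on the end, and let $\exp$ be its exponential map. Put $\Phi_X(x):=\exp_xX(x)$, so that $\Phi_X(x)=x+X(x)$ near infinity. This is a diffeomorphism when $\|X\|_{C^1_{-1}}$ is small.

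\begin{lemma}\label{gauge}
Let $m\geq2$ and $1<\sigma<n-1$. For $(g-g_b,Z,A)$ small in $C^{m,\alpha}_\sigma\times C^{m-1,\alpha}_{\sigma+1}\times\mathcal A$, there is a unique small $Y\in C^{m+1,\alpha}_{\sigma-1}$ such that $\Phi:=\Phi_{\chi A+Y}$ satisfies
\[
V(\Phi_*g)=\Phi_*Z .
\]
The field $Y$ depends smoothly on the data. To first order at $(g_b,0,0)$, it is determined by $\Delta(\chi A+Y)=\mathrm b_{g_b}(g-g_b)-Z$.
\end{lemma}

\begin{proof}
The equation is equivalent to $V(g,\Phi^*g_b)-Z=0$. On the end, the Christoffel symbols of $\Phi^*g_b$ are
\[
(d\Phi)^{-1}\big(\partial^2Y+(\Gamma(g_b)\circ\Phi)(d\Phi,d\Phi)\big),\qquad d\Phi=\mathrm{Id}+A+\partial Y .
\]
Here $\Gamma(g_b)=O(\rho^{-n})$, with the corresponding bounds on all derivatives. Only the fixed smooth metric $g_b$ is composed with $\Phi$. So $V(g,\Phi^*g_b)-Z$ is a smooth function of $(g,Z,A,Y)$ with values in $C^{m-1,\alpha}_{\sigma+1}$. Its linearization at $(g_b,0,0,0)$ is $\mathrm b_{g_b}(g-g_b)-Z-\Delta(\chi A+Y)$. Since $0<\sigma-1<n-2$, the operator $\Delta$ is invertible on $C^{m+1,\alpha}_{\sigma-1}$. The implicit function theorem applies.
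\end{proof}

\section{Barriers on the end}\label{appB}

\begin{lemma}\label{barrier}
Let $0<a<n-2$ and $0\leq2m<n-2a$. There are $R,c>0$ and a function $W$ on $\{\rho\geq R\}\times[0,\infty)$, comparable to $\rho^{-a}(\rho^2+t)^{-m}$, such that
\[
(\partial_t-g^{ij}\nabla_i\nabla_j)W\geq c\rho^{-2}W\qquad\text{whenever }|g-g_b|\leq c .
\]
\end{lemma}

\begin{proof}
Let $d:=n-2a$. Put $v:=1$ if $m=0$, and otherwise
\[
v(r,t):=\int_0^\infty s^{\frac d2-m-1}(t+s)^{-\frac d2}e^{-\frac{r^2}{4(t+s)}}\,ds .
\]
The integral converges because $0<m<\frac d2$. The function $v$ solves $\partial_tv=\partial_r^2v+\frac{d-1}r\partial_rv$, and it is parabolically homogeneous of degree $-2m$. On the compact set $\{r^2+t=1,\ r,t\geq0\}$, it is positive and continuous, and so are bounded $r\partial_rv$ and $r^2\partial_r^2v$. Hence $v$ is comparable to $(r^2+t)^{-m}$, and $r|\partial_rv|+r^2|\partial_r^2v|\leq Cv$.

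The function $W:=r^{-a}v$ satisfies
\[
(\partial_t-\Delta_{g_e})W=a(n-2-a)\,r^{-2}W .
\]
Replacing $\Delta_{g_e}$ by $g^{ij}\nabla_i\nabla_j$ produces an error of at most $C(|g-g_b|+\rho^{-1})\rho^{-2}W$.
\end{proof}

\end{document}
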